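\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}

\title[The collision kernel from wall temperature and heat flux]{Reconstruction of the Boltzmann collision kernel\\ from wall temperature and heat flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

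\begin{abstract}
We study a Calder\'on-type problem for the stationary nonlinear Boltzmann equation in a closed convex vessel in $\R^3$ with diffusely reflecting walls. We prove that the map from wall temperature to heat flux determines the collision kernel and the density of the gas. No molecular velocity is selected or resolved. It suffices to heat an arbitrarily small piece of the wall by arbitrarily small amounts and to measure on the same piece. The result holds at every positive Knudsen number, for all continuous kernels in Grad's cutoff class, and without a monotonicity condition. We also obtain a reconstruction formula. The proof isolates single collisions between molecules coming from two small heaters, and reduces the problem to an Abel equation by analytic continuation in the temperature of one heater.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
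The Boltzmann equation describes a dilute gas by a distribution $F(x,v)$ of positions and velocities. The forces between the molecules enter only through the collision kernel $B$ in the operator
\begin{equation}\label{Q}
Q(F,F)=\int_{\R^3}\int_{\Sp}B(|v-u|,\cos\theta)\,[F(v')F(u')-F(v)F(u)]\,d\sigma du,
\end{equation}
where
\[
v'=\frac{v+u}2+\frac{|v-u|}2\sigma,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\sigma,\qquad \cos\theta=\frac{v-u}{|v-u|}\cdot\sigma .
\]
For hard spheres $B$ is a multiple of $|v-u|$. For inverse power forces with angular cutoff it is a power of $|v-u|$ times a function of $\theta$.

A traditional way to learn about molecular interactions is to measure the thermal conductivity and the viscosity of the gas \cite{MRSW}. These two functions of the temperature are all that remains of $B$ in the Navier--Stokes--Fourier equations, whereas $B$ is a function of two variables. We ask whether a thermal experiment sees all of $B$ when the mean free path is positive.

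The corresponding forward problem is that of a gas enclosed by a non-isothermal wall. Its stationary solutions near equilibrium were constructed by Guiraud \cite{Gui70,Gui72} in convex domains and by Esposito, Guo, Kim and Marra \cite{EGKM} in general domains; see also \cite{Guo}.

\subsection{Inverse Problem.}
Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary and outer unit normal $n$, and put
\[
\Gamma_\pm=\{(y,v)\in\p\Omega\times\R^3:\ \pm v\cdot n(y)>0\},\qquad
\mu_T(v)=\frac1{2\pi T^2}e^{-|v|^2/2T}.
\]
We write $\mu_T(s)$ for the value of $\mu_T$ at speed $s$. The normalization is such that
\begin{equation}\label{moments}
\int_{v\cdot n>0}\mu_T\,v\cdot n\,dv=1,\qquad \int_{v\cdot n>0}\frac{|v|^2}2\mu_T\,v\cdot n\,dv=2T .
\end{equation}
We choose units in which the equilibrium temperature is $1$, and write $\mu=\mu_1$. The gas at equilibrium is $\rho\mu$, where the constant $\rho>0$ is proportional to its density. When the wall is brought to a temperature $T(y)$, the steady state solves
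\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
v\cdot\nabla_xF=Q(F,F)&\text{in }\Omega\times\R^3,\\[1mm]
F(y,v)=\mu_{T(y)}(v)\displaystyle\int_{u\cdot n>0}F(y,u)\,u\cdot n\,du&\text{on }\Gamma_-,\\[3mm]
\displaystyle\int_\Omega\int_{\R^3}(F-\rho\mu)\,dvdx=0 .&
\end{array}\right.
\end{equation}
For $T$ close to $1$ there is a unique solution close to $\rho\mu$, and it is nonnegative (Theorem~\ref{thm:wp}). The measurement is the heat flux into the wall,
\begin{equation}\label{A}
\A(T)(y)=\int_{\R^3}\frac{|v|^2}2F(y,v)\,v\cdot n(y)\,dv,\qquad y\in\p\Omega .
\end{equation}
The map $\A$ takes functions on $\p\Omega$ to functions on $\p\Omega$. It is the kinetic counterpart of the Dirichlet-to-Neumann map in Calder\'on's problem \cite{Cal}. The inverse problem is to recover $B$ from $\A$.

The recovery of a collision kernel in the stationary nonlinear Boltzmann equation was studied by Lai, Uhlmann and Yang \cite{LUY}. They use the map from incoming to outgoing distributions near vacuum, together with the higher-order linearization method of \cite{KLU}. They prove uniqueness under a monotonicity condition, and also for symmetric kernels without angular dependence. Their kernels need not be Galilean invariant, but must satisfy an integrability condition that excludes hard spheres. Li and Ouyang \cite{LO} determine cutoff hard potential kernels from the time-dependent albedo operator near a Maxwellian. Lai and Yan \cite{LY} prove stability for a time-dependent factor of the kernel. More recently, Lin and Liu \cite{LL} recover reactive kernels with fast beams, and Lai and Zhou \cite{LZ} recover the collision frequency of the BGK model. The relativistic equation is used in \cite{BKLL} to determine a spacetime.

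In all these works the observer prescribes the injected particles as a function of velocity and resolves the velocities of those detected. The same is true of the singular decomposition method for linear transport \cite{CS}. A wall offers neither possibility: it emits a Maxwellian in all directions, and a calorimeter adds up everything it receives. The idealized nature of the incoming-to-outgoing map is also pointed out in \cite{THL}, where kernel parameters are estimated numerically from boundary-driven flows. For linear transport, angularly averaged data are known to be much harder to use; see \cite{BLM} and the survey \cite{Bal}. A tumbling kernel is recovered from macroscopic densities in \cite{HKLT}, but with initial data concentrated in velocity. We know of no earlier uniqueness theorem for the Boltzmann collision kernel in which both the input and the output are macroscopic.

\subsection{Main Results.}
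We call $B$ \emph{admissible} if it is continuous on $(0,\infty)\times[-1,1]$, is not identically zero, and satisfies
\begin{equation}\label{adm}
0\le B(r,t)\le\Lambda\,(r+r^{-\kappa}),\qquad B(r,-t)=B(r,t),
\end{equation}
for some $\Lambda>0$ and $0\le\kappa<1$. The bound is Grad's cutoff condition \cite{Grad}. Evenness is only a normalization, because $Q(F,F)$ does not see the odd part of $B$. Hard spheres and Maxwell molecules with a continuous cutoff are admissible. No product structure is assumed.

\begin{theorem}[Uniqueness from local thermal data]\label{thm:main}
For $j=1,2$, let $\Omega_j\subset\R^3$ be a bounded convex domain with smooth boundary, let $B_j$ be admissible, let $\rho_j>0$, and let $\A_j$ be the associated map \eqref{A}. Assume that $\Omega_1\cap U=\Omega_2\cap U$ for an open ball $U$ centered at a point of $\p\Omega_1$, and put $\Sigma=\p\Omega_1\cap U$. Suppose that, for some small $\delta>0$,
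\[
\A_1(T)=\A_2(T)\quad\text{on }\Sigma
\]
whenever $T-1\in C_c^\infty(\Sigma)$ and $0\le T-1\le\delta$. Then
\[
\rho_1=\rho_2\qquad\text{and}\qquad B_1=B_2\ \text{ on }(0,\infty)\times[-1,1].
\]
\end{theorem}

The ball $U$ and the number $\delta$ may be as small as we like. The density is fixed and arbitrary, and the rest of the vessel need not be known. The proof is constructive.

\begin{theorem}[Reconstruction formula]\label{thm:rec}
Let $B$ be admissible. The data $\A(T)|_\Sigma$, for $T$ as in Theorem~\ref{thm:main}, determine $\rho$ and the function $S$ defined in \eqref{defS}, by a procedure that does not involve $\Omega\setminus U$. For every constant $T\in(1,1+\delta)$ and every $\alpha\in(0,\pi/2)$,
\begin{multline}\label{formula}
\int_0^\infty\big(\mu_T(s)-\mu(s)\big)(s^2\cos^2\alpha-4)\,B(s,\cos2\alpha)\,s^2\,ds\\
=\frac1{4\pi\rho^2\cos\alpha\,\sin^3\alpha}\ \frac{d}{da}\int_0^a\frac{S(T,\lambda)}{\sqrt{a-\lambda}}\,d\lambda\,\bigg|_{a=\cot\alpha}.
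\end{multline}
The kernel $B$ is obtained from the left-hand side by inverting a Laplace transform in $1/T$.
\end{theorem}

\begin{remark}
Small temperature changes near one equilibrium thus determine the collision operator at all energies. The reconstruction uses analytic continuation, and we claim no stability estimate. Non-cutoff kernels, position-dependent kernels and partially accommodating walls are not treated.
\end{remark}

The argument has three steps. First we place two heaters and a calorimeter on the wall, with sizes and mutual distances of order $\eps$. The part of the reading that is not additive in the two heaters has order $\eps^3$. Its leading term counts single collisions in a half-space between molecules from the two heaters. This combines the mixed difference of \cite{LUY} with concentration at a boundary point, as in \cite{KV,Ale} for the conductivity equation.

Next, the leading term is analytic in the heater temperatures, and we continue one of them to absolute zero. That heater then supplies a cloud of targets at rest. The density of the cloud is the solid angle subtended by the heater, which is a harmonic function. Finally, these harmonic functions make up for the missing angular resolution and lead to the classical Abel equation.

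\subsection{Outline.}
Section~\ref{sec:prelim} contains estimates for the collision operator and the well-posedness of \eqref{bvp}. In Section~\ref{sec:exp} we compute the response to small heaters. In Section~\ref{sec:rec} we invert it and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

Replacing $F$ by $F/\rho$ and $B$ by $\rho B$, we may take $\rho=1$. We do so until the end of Section~\ref{sec:exp}. Put
\[
\jv=1+|v|,\qquad b(r)=r+r^{-\kappa},\qquad W(v)=e^{|v|^2/8}.
\]
Conservation of energy gives $W(v')W(u')=W(v)W(u)$, and likewise for $\mu$. With $F=\mu(1+h)$, problem \eqref{bvp} becomes
\begin{equation}\label{hbvp}
v\cdot\nabla_xh+Lh=\Q(h,h),\qquad h|_{\Gamma_-}=Ph+m\,(1+Ph),\qquad \iint h\mu\,dvdx=0 .
\end{equation}
Here $L=\nu-K$ and
\begin{gather*}
\nu(v)=\iint B\mu(u)\,d\sigma du,\qquad Kh(v)=\iint B\mu(u)\,[2h(v')-h(u)]\,d\sigma du,\\
\Q(h,g)(v)=\frac12\iint B\mu(u)\,[h(v')g(u')+h(u')g(v')-h(v)g(u)-h(u)g(v)]\,d\sigma du,\\
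Ph(y)=\int_{v\cdot n>0}h\mu\,v\cdot n\,dv,\qquad m(y,v)=\frac{\mu_{T(y)}(v)}{\mu(v)}-1 .
\end{gather*}
By \eqref{moments}, $\int_{v\cdot n<0}m\mu|v\cdot n|\,dv=0$. Also $|m|\le C|T-1|W$ if $|T-1|\le1/10$.

The usual symmetries of the collision integral \cite{Vil} give
\begin{equation}\label{weak}
\int\varphi\,\Q(h,g)\mu\,dv=\frac12\iiint B\mu(v)\mu(u)h(v)g(u)\,[\varphi(v')+\varphi(u')-\varphi(v)-\varphi(u)]\,d\sigma dudv .
\end{equation}
They also show that $L$ is symmetric and nonnegative with respect to $\mu\,dv$, annihilates constants, and commutes with $v\mapsto-v$. The function $\nu$ is radial, continuous and positive, and $\nu\le C\jv$.

\subsection{Estimates for the collision operator}
For functions of $v$ we use the norms
\[
|f|_X^2=\int f^2\jv\mu\,dv,\qquad |f|_Y^2=\int f^2\jv^{-1}\mu\,dv,\qquad |f|_*^2=\int f^2|v|^{-1}\mu\,dv .
\]
Thus $|\cdot|_Y$ is dual to $|\cdot|_X$, and $|f|_Y\le|f|_*$. For a set $\Theta\subset\Sp$ of measure $|\Theta|$, let $\one_\Theta(v)$ be the indicator of $v/|v|\in\Theta$. Since $b(|v-u|)\le|v|+|u|+\big||v|-|u|\big|^{-\kappa}$ and $\kappa<1$, polar coordinates give
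\begin{equation}\label{cone}
\int b(|v-u|)\,W(u)^2\mu(u)\one_\Theta(u)\,du\le C|\Theta|\jv .
\end{equation}

We also use Carleman's representation \cite{Vil}. For $\beta>0$,
\begin{equation}\label{carl}
\iint Be^{-\beta|u|^2/2}f(v')\,d\sigma du=\int\frac{4f(v')}{|v'-v|}\int_{w\perp(v'-v)}\frac{B(r,\cos\theta)}{r}\,e^{-\beta|v'+w|^2/2}\,dw\,dv',
\end{equation}
where $r^2=|v'-v|^2+|w|^2$ and $\cos\theta=1-2|v'-v|^2/r^2$. We have $B/r\le\Lambda(1+|w|^{-1-\kappa})$, which is locally integrable in the plane. The component of $v'+w$ along $v'-v$ is at least $|v'|-2|v|$. Hence, for $f\ge0$,
\begin{equation}\label{carl2}
\iint Be^{-\beta|u|^2/2}f(v')\,d\sigma du\le C_\beta\int\frac{f(v')}{|v'-v|}\,e^{-\beta(|v'|-2|v|)_+^2/2}\,dv' .
\end{equation}

\begin{lemma}\label{lem:Q}
The following estimates hold, with $C$ independent of $\Theta$.
\begin{enumerate}
\item If $|h|,|g|\le W$, then $|\Q(h,g)|\le C\jv W$.
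\item If $|h|\le W\one_\Theta$, then $|\Q(h,g)|_Y\le C|\Theta|^{1/2}|g|_X$.
\item If $|\varphi|\le W$, then $\big|\int\varphi\,\Q(h,g)\mu\,dv\big|\le C|h|_X|g|_X$.
\item If $|h|,|g|\le W\one_\Theta$, then $|Kh|_*+|\Q(h,g)|_*\le C|\Theta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from conservation of energy and \eqref{cone}.

For (2), apply the Cauchy--Schwarz inequality in \eqref{weak} with respect to $B\mu(v)\mu(u)\,d\sigma dudv$. This measure is invariant under exchanging the two particles and under the collision. So the left-hand side of \eqref{weak} is at most
\[
C\Big(\iint b(|v-u|)h(v)^2g(u)^2\mu(v)\mu(u)\,dudv\Big)^{1/2}|\varphi|_X\le C|\Theta|^{1/2}|g|_X|\varphi|_X .
\]

In (3), the bracket in \eqref{weak} is at most $4W(v)W(u)$ in absolute value. Apply the Cauchy--Schwarz inequality to the factors $|h(v)|W(u)$ and $|g(u)|W(v)$, and use \eqref{cone}.

In (4), the loss terms of $Kh$ and $\Q(h,g)$ are bounded by $C|\Theta|\jv W$, by \eqref{cone}. By \eqref{carl2} with $\beta=3/4$, the gain terms are bounded by
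\[
CW(v)\iint B\mu(u)W(u)\one_\Theta(v')\,d\sigma du\le CW(v)\int\frac{\one_\Theta(v')}{|v'-v|}e^{-\frac38(|v'|-2|v|)_+^2}\,dv' .
\]
Now $\frac14|v|^2+\frac34(|v'|-2|v|)_+^2\ge c_0(|v|^2+|v'|^2)$ for some $c_0>0$, and
\[
\int|v-v'|^{-2}|v|^{-1}e^{-c_0|v|^2}dv\le C(1+|v'|^{-1}).
\]
By Minkowski's inequality, the $|\cdot|_*$ norm of the gain terms is at most
\[
C\int\one_\Theta(v')(1+|v'|^{-1})^{1/2}e^{-c_0|v'|^2/2}\,dv'\le C|\Theta| . \qedhere
\]
\end{proof}

We work in the following spaces, for $p=2$ and $p=\infty$. On $\Omega\times\R^3$ put
\begin{gather*}
\|h\|_{X_2}^2=\int_\Omega|h|_X^2\,dx,\qquad \|g\|_{Y_2}^2=\int_\Omega|g|_Y^2\,dx,\\
\|h\|_{X_\infty}=\|h/W\|_{L^\infty},\qquad \|g\|_{Y_\infty}=\|g/(\jv W)\|_{L^\infty}.
\end{gather*}
On $\Gamma_\pm$ put $d\gamma=\mu|v\cdot n|\,dvdS$, $Z_2=L^2(d\gamma)$ and $\|z\|_{Z_\infty}=\|z/W\|_{L^\infty}$. Each space with $p=\infty$ embeds in the corresponding space with $p=2$.

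\begin{lemma}\label{lem:K}
There is a bounded function $\eta(v)$, tending to $0$ as $|v|\to\infty$, such that
\begin{equation}\label{eta}
\iint B\mu(u)\,[2W(v')+W(u)]\,d\sigma du\le\eta(v)\jv W(v).
\end{equation}
For $p=2,\infty$, the operator $K:X_p\to Y_p$ is bounded. It is a norm limit of operators of the form $h\mapsto\sum_{i=1}^NA_i(v)\int A_i^*(u)h(x,u)\,du$ with $A_i,A_i^*\in C_c(\R^3)$.
\end{lemma}

\begin{proof}
The term with $W(u)$ is $O(\jv)$. For the other term write $W(v')=W(v)W(u)/W(u')$. For fixed $u$ and $\theta\ne0$ we have $|u'|\ge|v-u|\sin(\theta/2)-|u|\to\infty$ as $|v|\to\infty$. Dominated convergence therefore shows that the part $\Lambda|v-u|$ of the bound \eqref{adm} contributes $o(\jv W)$. The part $\Lambda|v-u|^{-\kappa}$ contributes $O(W)$. This proves \eqref{eta}.

By \eqref{carl}, $K$ has a kernel $k(v,v')$ that is continuous off the diagonal and is $O(|v-v'|^{-1})$ on bounded sets. The function $\mu(v)k(v,v')$ is symmetric. Suppose a kernel $\tilde k$ and its transpose with respect to $\mu$ both satisfy
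\[
\int|\tilde k(v,v')|W(v')\,dv'\le\epsilon\jv W(v).
\]
Then $\tilde k$ has norm at most $\epsilon$ from $X_p$ to $Y_p$. This is clear for $p=\infty$ and is Schur's test for $p=2$. In particular $K$ is bounded.

Now cut $k$ off, continuously and symmetrically, to a compact set disjoint from the diagonal. The remainder satisfies the above condition with $\epsilon$ as small as we like: use \eqref{eta} for large $|v|$, and \eqref{carl2} and \eqref{adm} for bounded $|v|$. The truncated kernel is a uniform limit of finite sums of products supported in a fixed ball.
\end{proof}

\subsection{Well-posedness}
The results of this subsection are of a known type \cite{Gui70,Gui72,EGKM}, and the use of a compact iterate goes back to Vidav \cite{Vid}. We give the proofs because our class of kernels is not of product form and we need both $p=2$ and $p=\infty$.

Let $t_-(x,v)$ be the backward exit time from $\Omega$, and define
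\[
\J z(x,v)=e^{-\nu t_-}z(x-t_-v,v),\qquad \G g(x,v)=\int_0^{t_-}e^{-\nu t}g(x-tv,v)\,dt .
\]
Then $h=\J z+\G g$ is the solution of $v\cdot\nabla_xh+\nu h=g$ with $h|_{\Gamma_-}=z$. Let $D_p$ be the Banach space of all such $h$, with norm $\|g\|_{Y_p}+\|z\|_{Z_p}$. Along any chord of $\Omega$,
\begin{equation}\label{time}
\int e^{-\nu t}\,dt\le\min\Big(\frac1{\nu(v)},\frac{\operatorname{diam}\Omega}{|v|}\Big)\le\frac C{\jv}.
\end{equation}
It follows that
\begin{equation}\label{trace}
\|h\|_{X_p}+\|h|_{\Gamma_+}\|_{Z_p}\le C\|h\|_{D_p}.
\end{equation}
For $p=\infty$ this is immediate. For $p=2$, use the inequalities of Young and Cauchy--Schwarz on each chord, and $\mu\,dvdx=dt\,d\gamma$.

\begin{proposition}\label{prop:lin}
Let $p\in\{2,\infty\}$, $g\in Y_p$ and $z\in Z_p$. The problem
\begin{equation}\label{lin}
v\cdot\nabla_xh+Lh=g,\qquad h|_{\Gamma_-}=Ph+z
\end{equation}
has a solution in $D_p$ if and only if $\iint g\mu\,dvdx+\int_{\Gamma_-}z\,d\gamma=0$. The solution is unique up to an additive constant, and
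\begin{equation}\label{linest}
\|h\|_{D_p}\le C\Big(\|g\|_{Y_p}+\|z\|_{Z_p}+\Big|\iint h\mu\,dvdx\Big|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define $\K$ on $Y_p\times Z_p$ by $\K(\tilde g,\tilde z)=(Kh,Ph)$, where $h=\J\tilde z+\G\tilde g$. Then \eqref{lin} reads $(I-\K)(\tilde g,\tilde z)=(g,z)$.

We claim that $\K^3$ is compact. By Lemma~\ref{lem:K} we may replace $K$ by an operator of finite rank in $v$. Then $\K=\mathcal U\mathcal V$ factors through $L^p(\Omega)^N\times L^p(\p\Omega)$, with
\[
\mathcal V(\tilde g,\tilde z)=\Big(\Big(\int A_i^*h\,dv\Big)_{i},\,Ph\Big),\qquad \mathcal U\big((f_i)_i,f\big)=\Big(\sum_iA_if_i,\,f\Big).
\]
Polar coordinates in $v$ and the convexity of $\Omega$ show that the blocks of $\mathcal V\mathcal U$ from $\Omega$ to $\Omega$, from $\Omega$ to $\p\Omega$, and from $\p\Omega$ to $\p\Omega$ are integral operators. Their kernels are continuous off the diagonal and are bounded, respectively, by constant multiples of
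\begin{equation}\label{kernels}
\frac1{|x-y|^2},\qquad \frac{n(x)\cdot(x-y)}{|x-y|^3},\qquad \frac{|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)|}{|x-y|^4}.
\end{equation}
The third function is bounded because $\p\Omega$ is $C^2$. The integral of the second over $x\in\p\Omega$ is $4\pi$. So in each case the integral in $y$ over $|x-y|<\epsilon$ is $O(\epsilon)$, and the integral in $x$ is bounded. By Schur's test, these three blocks are norm limits on $L^p$ of operators with continuous kernels, and hence are compact. The remaining block is bounded and off-diagonal. Therefore $(\mathcal V\mathcal U)^2$ is compact, and so is $\K^3$. It follows that $I-\K$ is Fredholm of index zero.

Let $h\in D_2$ solve \eqref{lin} with $g=0$ and $z=0$. Multiplying by $h\mu$ and integrating along chords gives
\[
\frac12\int_{\Gamma_+}(h-Ph)^2\,d\gamma+\iint h\,Lh\,\mu\,dvdx=0 .
\]
Since $L$ is nonnegative, $Lh=0$ and $h=Ph$ on $\Gamma_+$. So $h$ is constant along chords, and $Ph$ takes the same value at both ends of almost every chord. Thus, for almost every $y$, we have $Ph=Ph(y)$ almost everywhere outside the tangent plane at $y$. Two planes cannot cover $\p\Omega$, so $Ph$ and $h$ are constant.

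The kernel of $I-\K$ is therefore one-dimensional, and its range has codimension one. Integrating \eqref{lin} against $\mu$ shows that the range lies in the stated hyperplane, so it equals that hyperplane. The open mapping theorem gives \eqref{linest}.
\end{proof}

\begin{theorem}[Well-posedness]\label{thm:wp}
There are $\delta_0,C>0$ such that, if $\|T-1\|_{L^\infty(\p\Omega)}\le\delta_0$, then \eqref{hbvp} has a unique solution with $\|h\|_{D_\infty}\le C\delta_0$. It satisfies $\|h\|_{D_\infty}\le C\|T-1\|_{L^\infty}$, and $F=\mu(1+h)\ge0$.
\end{theorem}

\begin{proof}
For every $h\in D_\infty$, the pair $(g,z)=(\Q(h,h),m(1+Ph))$ satisfies the compatibility condition of Proposition~\ref{prop:lin}. Map $h$ to the corresponding solution of \eqref{lin} with mean zero. By Lemma~\ref{lem:Q}(1), \eqref{trace} and \eqref{linest}, the image has norm at most
\[
C\|h\|_{D_\infty}^2+C\|T-1\|_{L^\infty}(1+\|h\|_{D_\infty}),
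\]
and the map is Lipschitz with constant $O(\delta_0)$ on a ball of radius $O(\delta_0)$. The contraction principle gives existence, uniqueness and the estimate.

To prove positivity, let $f=1+h$ and let $d$ be the $X_\infty$ norm of its negative part. We have $f>0$ on $\Gamma_-$. Also $f>0$ for $|v|\le R_0$, where $R_0\to\infty$ as $\delta_0\to0$. The function $f$ solves
\[
v\cdot\nabla_xf+\nu_ff=\iint B\mu(u)f(v')f(u')\,d\sigma du,\qquad |\nu_f|\le C\jv .
\]
Since $|f|\le1+C\delta_0W$, \eqref{eta} and \eqref{cone} bound the right-hand side from below by $-Cd(\eta(v)+\delta_0)\jv W$. For $|v|\ge R_0\ge1$ the transit time is $O(\jv^{-1})$, so the integrating factor is bounded. Hence $d\le Cd\,(\sup_{|v|\ge R_0}\eta+\delta_0)$, and $d=0$ if $\delta_0$ is small.
\end{proof}

Put $E(v)=|v|^2/2-2$. The boundary condition and \eqref{moments} give
\begin{equation}\label{Ah}
\A(T)=P(Eh)-2(T-1)(1+Ph).
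\end{equation}

\section{Expansion of the boundary map}\label{sec:exp}

Place the center of $U$ at the origin, with inner normal $e_3$. Then $\Omega\subset\R^3_+=\{x_3>0\}$. Write $x=(\bar x,x_3)$ and identify $\R^2$ with $\p\R^3_+$. Near the origin, $\p\Omega$ is a graph $x_3=O(|\bar x|^2)$.

Fix $R>0$. For $f\in C_c^\infty(\R^2)$ supported in the disk of radius $R/2$, put $f^\eps(y)=f(\bar y/\eps)$ on this graph and $f^\eps=0$ elsewhere on $\p\Omega$. For small $\eps$, the support of $f^\eps$ lies in
\[
\Sigma_\eps=\{y\in\p\Omega:|y|\le R\eps\}\subset\Sigma .
\]
Let $\Theta(x)$ be the set of unit vectors $\pm(x-y)/|x-y|$ with $|y|\le R$ and $y\neq x$. Then
\begin{equation}\label{Theta}
|\Theta(x)|\le C(1+|x|)^{-2}.
\end{equation}
We abbreviate
\[
[f]=\|f\|_{X_2}+\|f|_{\Gamma_+}\|_{Z_2}.
\]
Constants in this section do not depend on $\eps$.

\subsection{Small heaters}
We first estimate the molecules that leave $\Sigma_\eps$ and collide at most once.

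\begin{lemma}\label{lem:ball}
Let $z$ be supported in $\Sigma_\eps\times\R^3$ with $\|z\|_{Z_\infty}\le C$, and put $f_0=\J z$. Then $|f_0(x,\cdot)|\le CW\one_{\Theta(x/\eps)}$, and
\begin{equation}\label{ball1}
\iint|f_0|\mu\,dvdx+\big\|P(W|f_0|)\big\|_{L^\infty(\p\Omega)}\le C\eps^2 .
\end{equation}
If $g_0$ is either $Kf_0$ or $\Q(f_0,f_0)$, then
\begin{equation}\label{ball2}
\|g_0\|_{Y_2}\le C\eps^{3/2},\qquad [\G g_0]\le C\eps^{7/4}.
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bound is clear, and with \eqref{Theta} it bounds the first term in \eqref{ball1}. The second term is at most a constant times the integral over $\Sigma_\eps$ of the third kernel in \eqref{kernels}, which is bounded.

Let $\chi(x)=(1+|x|/\eps)^{-1/2}$. By Lemma~\ref{lem:Q}(4) and \eqref{Theta}, $|g_0(x,\cdot)|_*\le C\chi(x)^4$. Since $\int_{\R^3}\chi^8dx\le C\eps^3$, the first bound in \eqref{ball2} follows.

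Along any chord traversed with velocity $v$ we have $\int\chi\,dt\le C\eps^{1/2}/|v|$. By the Cauchy--Schwarz inequality, at time $t$ on that chord,
\[
|\G g_0(t)|^2\le\frac{C\eps^{1/2}}{|v|}\int_0^te^{-2\nu(t-t')}\,\frac{g_0(t')^2}{\chi(t')}\,dt' .
\]
Evaluate this at the exit time. Separately, multiply it by $\jv$ and integrate in $t$, using \eqref{time}. Integrating both results against $d\gamma$ gives
\[
[\G g_0]^2\le C\eps^{1/2}\int_\Omega\frac{|g_0|_*^2}{\chi}\,dx\le C\eps^{1/2}\int_{\R^3}\chi^7dx\le C\eps^{7/2}. \qedhere
\]
\end{proof}

Let $\tau,c\in C_c^\infty(\R^2)$ be supported in the disk of radius $R/2$, with $|\tau|\le\delta_0$. They are the profiles of the heater and of the calorimeter. Let $h$ solve \eqref{hbvp} with $T=1+\tau^\eps$. Let $\psi\in D_\infty$ be the solution with mean zero of
\begin{equation}\label{psi}
v\cdot\nabla_x\psi+L\psi=0,\qquad \psi|_{\Gamma_-}=P\psi+c^\eps E .
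\end{equation}
It exists by Proposition~\ref{prop:lin} and \eqref{moments}, and $\|\psi\|_{X_\infty}\le C$. We split off the uncollided parts:
\[
h_0=\J m,\qquad h_1=h-h_0,\qquad \psi_0=\J(c^\eps E),\qquad \psi_1=\psi-\psi_0 .
\]

\begin{lemma}\label{lem:rem}
If $\delta_0$ is small enough, depending only on $\Omega$ and $B$, then $[h_1]+[\psi_1]\le C\eps^{7/4}$.
\end{lemma}

\begin{proof}
Put $g_0=Kh_0+\Q(h_0,h_0)$ and $h_2=h_1-\G g_0$. From \eqref{hbvp},
\begin{align*}
v\cdot\nabla_xh_2+Lh_2&=K\G g_0+\Q(h_1,h+h_0),\\
h_2|_{\Gamma_-}&=Ph_2+P(h_0+\G g_0)+m\,P(h_0+h_1),\\
\iint h_2\mu\,dvdx&=-\iint(h_0+\G g_0)\mu\,dvdx .
\end{align*}
We have $\|h+h_0\|_{X_\infty}+\|m\|_{Z_\infty}\le C_0\delta_0$, with $C_0$ depending only on $\Omega$ and $B$. By Lemma~\ref{lem:Q}(2) with $\Theta=\Sp$,
\[
\|\Q(h_1,h+h_0)\|_{Y_2}+\|m\,Ph_1\|_{Z_2}\le C_1\delta_0[h_1].
\]
All other terms on the right-hand sides, apart from $Ph_2$, are $O(\eps^{7/4})$ by Lemmas~\ref{lem:K} and~\ref{lem:ball}. Now \eqref{linest} with $p=2$ and \eqref{trace} give
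\[
[h_1]\le[h_2]+[\G g_0]\le C\eps^{7/4}+C_2\delta_0[h_1],
\]
where $C_1,C_2$ depend only on $\Omega$ and $B$. Since $[h_1]$ is finite, the last term can be absorbed. The same argument applies to $\psi_1-\G K\psi_0$, without the terms containing $\Q$ or $m$.
\end{proof}

From Lemma~\ref{lem:rem} and \eqref{ball1} we obtain
\begin{equation}\label{Ph}
\|Ph\|_{L^2(\p\Omega)}+\|P(Eh)\|_{L^2(\p\Omega)}\le C\eps^{7/4}.
\end{equation}

\subsection{An integral identity}
Let $\varphi(x,v)=\psi(x,-v)$, and define $\varphi_0,\varphi_1$ from $\psi_0,\psi_1$ in the same way.

\begin{lemma}\label{lem:id}
If $\tau$ and $c$ have disjoint supports, then
\begin{equation}\label{id}
\int_{\p\Omega}c^\eps\A(1+\tau^\eps)\,dS=\int_{\Gamma_-}m\varphi\,d\gamma+\iint\varphi_0\,\Q(h_0,h_0)\mu\,dvdx+O(\eps^{13/4}).
\end{equation}
\end{lemma}

\begin{proof}
We have $v\cdot\nabla_x\varphi=L\varphi$. On $\Gamma_+$ we have $\varphi=P\psi+c^\eps E$, and $P\psi=\int_{v\cdot n<0}\varphi\mu|v\cdot n|\,dv$. Integrating $v\cdot\nabla_x(h\varphi)$ against $\mu$ and using the symmetry of $L$ gives
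\[
\int_{\Gamma_+}h\varphi\,d\gamma-\int_{\Gamma_-}h\varphi\,d\gamma=\iint\varphi\,\Q(h,h)\mu\,dvdx .
\]
Insert the boundary conditions. Both boundary integrals contain $\int_{\p\Omega}Ph\,P\psi\,dS$, which cancels. By \eqref{Ah} and $c^\eps\tau^\eps=0$, we get the exact identity
\[
\int_{\p\Omega}c^\eps\A(1+\tau^\eps)\,dS=\int_{\Gamma_-}m\varphi\,d\gamma+\int_{\Gamma_-}m\,(Ph)\,\varphi\,d\gamma+\iint\varphi\,\Q(h,h)\mu\,dvdx .
\]

Consider the second term on the right. The contribution of $\varphi_0$ is $O(\eps^4)$, by \eqref{ball1} and because $m$ is supported over $\Sigma_\eps$. The contribution of $\varphi_1$ is at most $C\|Ph\|_{L^2}[\psi_1]=O(\eps^{7/2})$.

In the third term, write
\[
\varphi\,\Q(h,h)-\varphi_0\Q(h_0,h_0)=\varphi_1\Q(h_0,h_0)+2\varphi_0\Q(h_0,h_1)+2\varphi_1\Q(h_0,h_1)+\varphi\,\Q(h_1,h_1).
\]
The integral of the first summand is $O(\eps^{7/4}\eps^{3/2})$ by \eqref{ball2}. For the second, use $|\varphi_0|_X\le C|\Theta(x/\eps)|^{1/2}$ and Lemma~\ref{lem:Q}(2). Its integral is at most
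\[
C\int_\Omega|\Theta(x/\eps)|\,|h_1|_X\,dx\le C\eps^{3/2}[h_1]\le C\eps^{13/4}.
\]
The integrals of the last two summands are $O(\eps^{7/2})$, by parts (2) and (3) of Lemma~\ref{lem:Q}.
\end{proof}

\subsection{The half-space limit}
For $x\in\R^3_+$ and $v_3\neq0$, let
\[
\xi(x,v)=\bar x-x_3\bar v/v_3
\]
be the point where the line through $x$ with direction $v$ meets $\R^2$. For profiles $\tau_1,\tau_2,c$ put
\begin{equation}\label{gphi}
g_i(x,v)=\one_{v_3>0}\big(\mu_{1+\tau_i(\xi(x,v))}(v)-\mu(v)\big),\qquad
\phi(x,v)=\one_{v_3<0}\,c(\xi(x,v))E(v).
\end{equation}
In the next statement $\rho>0$ is arbitrary again.

\begin{proposition}\label{prop:limit}
Let $\tau_1,\tau_2,c\in C_c^\infty(\R^2)$ have pairwise disjoint supports, and let $|\tau_i|\le\delta_0$. Then
\begin{equation}\label{rho}
\lim_{\eps\to0}\eps^{-2}\int_{\Sigma_\eps}\A(1+\tau_1^\eps)\,dS=-2\rho\int_{\R^2}\tau_1\,dy,
\end{equation}
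and
\begin{multline}\label{limit}
\lim_{\eps\to0}\eps^{-3}\int_{\p\Omega}c^\eps\big[\A(1+\tau_1^\eps+\tau_2^\eps)-\A(1+\tau_1^\eps)-\A(1+\tau_2^\eps)\big]\,dS\\
=2\rho^2\int_{\R^3_+}\iiint B(|v-u|,\cos\theta)\,g_1(x,v)\,g_2(x,u)\,\phi(x,v')\,d\sigma dudv\,dx .
\end{multline}
\end{proposition}

\begin{proof}
Take $\rho=1$ first. Formula \eqref{rho} follows from \eqref{Ah} and \eqref{Ph}, since $\Sigma_\eps$ has area $O(\eps^2)$.

For \eqref{limit}, apply Lemma~\ref{lem:id} to $\tau_1+\tau_2$, $\tau_1$ and $\tau_2$. The supports are disjoint, so $m$ and $h_0$ are additive, while $\varphi$ does not depend on the temperature. Hence the first term on the right of \eqref{id} cancels exactly. Let $h_0^{(i)}$ be the uncollided part associated with $\tau_i$. By \eqref{weak} and the evenness of $B$, the integral on the left of \eqref{limit} equals
\[
\int_\Omega\iiint B\,(\mu h_0^{(1)})(x,v)\,(\mu h_0^{(2)})(x,u)\,[2\varphi_0(x,v')-\varphi_0(x,v)-\varphi_0(x,u)]\,d\sigma dudv\,dx+O(\eps^{13/4}).
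\]
Replace $x$ by $\eps x$, which produces the factor $\eps^3$. The domains $\Omega/\eps$ increase to $\R^3_+$. The new integrand is bounded by
\begin{equation}\label{dom}
C\,b(|v-u|)\,(W^2\mu\one_{\Theta(x)})(v)\,(W^2\mu\one_{\Theta(x)})(u).
\end{equation}
By \eqref{cone} and \eqref{Theta}, the integral of \eqref{dom} over $(v,u,\sigma)$ is $O((1+|x|)^{-4})$, which is integrable in $x$.

Fix $x\in\R^3_+$. If $v_3>0$, the backward exit time from $\eps x$ tends to $0$, and the exit point divided by $\eps$ tends to $\xi(x,v)$. If $v_3<0$, the backward ray stays at height at least $\eps x_3$. It then misses $\Sigma_\eps$ for small $\eps$, because $\Sigma_\eps$ has height $O(\eps^2)$. Hence
\[
(\mu h_0^{(i)})(\eps x,v)\to g_i(x,v),\qquad \varphi_0(\eps x,v)\to\phi(x,v)\qquad(v_3\ne0).
\]
The two loss terms vanish in the limit, since $g_i\phi=0$. Dominated convergence gives \eqref{limit}.

For general $\rho$, the kernel $B$ is replaced by $\rho B$ and the heat flux is multiplied by $\rho$.
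\end{proof}

\section{A reconstruction formula}\label{sec:rec}

We now invert \eqref{limit}. We may assume $\delta\le\delta_0$. A quantity is called \emph{known} if it is determined by the data of Theorem~\ref{thm:rec}. By \eqref{rho}, $\rho$ is known. The right-hand side of \eqref{limit} is known when $0\le\tau_i\le\delta$, and it does not involve $\Omega$.

\subsection{A target at rest}
Let $D_1,D_2\subset\R^2$ be disjoint closed disks, and let $c\in C_c^\infty(\R^2)$ be supported away from them. Fix constants $T,T_2\in(1,1+\delta)$. Approximate $(T-1)\one_{D_1}$ and $(T_2-1)\one_{D_2}$ almost everywhere from below by smooth nonnegative profiles $\tau_1,\tau_2$. Dominated convergence, with the majorant \eqref{dom}, shows that
\begin{equation}\label{TT}
\T(T,T_2)=2\rho^2\int_{\R^3_+}\int_{u_3>0}\one_{D_2}(\xi(x,u))\,(\mu_{T_2}-\mu)(u)\,G(x,u)\,dudx
\end{equation}
is known, where
\[
G(x,u)=\int_{v_3>0}\int_{\Sp}B(|v-u|,\cos\theta)\,\one_{D_1}(\xi(x,v))\,(\mu_T-\mu)(v)\,\phi(x,v')\,d\sigma dv .
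\]
Since $|\phi(x,v')|\le C(1+|v|^2+|u|^2)$, \eqref{cone} gives
\begin{equation}\label{Gbound}
|G(x,u)|\le C(1+|u|)^3|\Theta(x)| .
\end{equation}
Moreover $\one_{D_2}(\xi(x,u))\le\one_{\Theta(x)}(u)$, and $|\Theta(x)|^2$ is integrable. So the integral \eqref{TT} converges for all $T_2>0$ and is holomorphic in $1/T_2$ in the right half-plane. By analytic continuation, $\T(T,T_2)$ is known for all $T_2>0$. Only the explicit integral is continued; we never solve \eqref{bvp} far from equilibrium.

Define the continuous function
\begin{equation}\label{beta}
\beta_T(t)=4\rho^2\,t\int_0^\infty(\mu_T-\mu)(s)\,(s^2t^2-4)\,B(s,2t^2-1)\,s^2ds\quad(0\le t\le1),
\end{equation}
and put $\beta_T(t)=0$ for $t<0$. For distinct points $y^1,y^2,y^3\in\R^2$, put $r_i=|x-y^i|$ and
\begin{equation}\label{I}
I_T(y^1,y^2,y^3)=\int_{\R^3_+}\beta_T\Big(\frac{(x-y^1)\cdot(y^3-x)}{r_1r_3}\Big)\frac{x_3^3}{r_1^3r_2^3r_3^3}\,dx .
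\end{equation}
The integrand vanishes outside the ball with diameter $[y^1,y^3]$. It is bounded because $x_3\le r_i$ and the three points are distinct. These bounds are locally uniform in the points, so $I_T$ is continuous.

\begin{lemma}\label{lem:cold}
We have
\[
\lim_{T_2\to0}\sqrt{8\pi T_2}\ \T(T,T_2)=\int_{D_1}\int_{D_2}\int_{\R^2}c(y^3)\,I_T(y^1,y^2,y^3)\,dy^3dy^2dy^1 .
\]
Consequently $I_T$ is known at every triple of distinct points.
\end{lemma}

\begin{proof}
The term $-\mu$ in \eqref{TT} does not depend on $T_2$ and contributes nothing to the limit. In the other term substitute $u=\sqrt{T_2}\,\tilde u$. Then $\xi(x,u)=\xi(x,\tilde u)$ and $\sqrt{T_2}\,\mu_{T_2}(u)\,du=\mu(\tilde u)\,d\tilde u$.

The function $G(x,\cdot)$ is continuous at $0$. Indeed, after the substitution $v=u+w$ the arguments of $B$ do not depend on $u$. The other factors converge for almost every $(w,\sigma)$ as $u\to0$, under a Gaussian majorant.

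Now use \eqref{Gbound} and $\sqrt{8\pi}\int_0^\infty\mu(s)s^2ds=1$. Dominated convergence shows that the limit is
\begin{equation}\label{HG}
2\rho^2\int_{\R^3_+}H(x)\,G(x,0)\,dx,\qquad H(x)=\int_{\omega\in\Sp,\ \omega_3>0}\one_{D_2}(\xi(x,\omega))\,d\omega .
\end{equation}
On either hemisphere, the change of variables $y=\xi(x,\omega)$ gives $d\omega=x_3|x-y|^{-3}dy$. In particular $H(x)=\int_{D_2}x_3r_2^{-3}\,dy^2$.

To compute $G(x,0)$, write $v=s\omega$ and $v'=\frac s2(\omega+\sigma)=st\omega'$, with $\omega'\in\Sp$ and $t=\omega\cdot\omega'=\cos(\theta/2)$. Then $\cos\theta=2t^2-1$ and $E(v')=\frac12(s^2t^2-4)$. Also $d\sigma=4t\,d\omega'$ on the hemisphere $t>0$. Therefore
\[
2\rho^2G(x,0)=\int_{\omega_3>0}\int_{\omega'_3<0}\one_{D_1}(\xi(x,\omega))\,c(\xi(x,\omega'))\,\beta_T(\omega\cdot\omega')\,d\omega'd\omega .
\]
Put $y^1=\xi(x,\omega)$ and $y^3=\xi(x,\omega')$, so that $\omega=(x-y^1)/r_1$ and $\omega'=(y^3-x)/r_3$. Substituting in \eqref{HG} proves the formula. To obtain the values of $I_T$, shrink $D_1$, $D_2$ and the support of $c$ to points.
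\end{proof}

\subsection{Calculation of $I_T$}
Fix $y^1=-e_1$ and $y^3=e_1$, and use cylindrical coordinates about the line through these points:
\[
x=(x_1,\ell\cos\vartheta,\ell\sin\vartheta),\qquad \ell>0,\quad 0<\vartheta<\pi .
\]
Let $\alpha$ be the angle between $x-y^1$ and $y^3-x$. The scalar and vector products of these two vectors give
\begin{equation}\label{geom}
r_1r_3\cos\alpha=1-x_1^2-\ell^2,\qquad r_1r_3\sin\alpha=2\ell .
\end{equation}
In particular $r_1$, $r_3$ and $\alpha$ do not depend on $\vartheta$. Define
\begin{equation}\label{defS}
\begin{gathered}
N_T(\ell)=\int_{x_1^2<1-\ell^2}\frac{\beta_T(\cos\alpha)}{(r_1r_3)^3}\,dx_1\quad(0<\ell<1),\\
S(T,\lambda)=(2\ell)^{5/2}N_T(\ell),\quad\text{where }\ \lambda=\frac{1-\ell^2}{2\ell}.
\end{gathered}
\end{equation}
The map $\ell\mapsto\lambda$ is a bijection from $(0,1)$ onto $(0,\infty)$.

\begin{lemma}\label{lem:abel}
Define $\tilde\beta_T$ on $(0,\infty)$ by $\tilde\beta_T(\cot\alpha)=\beta_T(\cos\alpha)\sin^3\alpha$. Then
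\begin{equation}\label{abel}
S(T,\lambda)=\int_0^\lambda\frac{\tilde\beta_T(a)}{\sqrt{\lambda-a}}\,da .
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\cot\alpha$. By \eqref{geom}, $(r_1r_3)^{-3}=(2\ell)^{-3}\sin^3\alpha$ and $x_1^2=2\ell(\lambda-a)$. For each sign of $x_1$, the variable $a$ runs over $(0,\lambda)$, and $|dx_1|=\ell\,da/\sqrt{2\ell(\lambda-a)}$. Adding the two contributions gives \eqref{abel}.
\end{proof}

Since $|\tilde\beta_T(a)|\le C(1+a)^{-3}$, the function $S(T,\cdot)$ is continuous and bounded. Hence $\ell^3N_T(\ell)$ is continuous and bounded on $(0,1)$.

\begin{lemma}\label{lem:mom}
The function $S$ is known.
\end{lemma}

\begin{proof}
Let $M(x)=\beta_T(\cos\alpha)\,x_3^2(r_1r_3)^{-3}$. This function is integrable on $\R^3_+$ and vanishes outside the unit ball. By \eqref{I},
\[
I_T(-e_1,y,e_1)=\int_{\R^3_+}M(x)\frac{x_3}{|x-y|^3}\,dx,\qquad y=(y_1,y_2)\ne\pm e_1 .
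\]
The factor $x_3|x-y|^{-3}$ is $2\pi$ times the Poisson kernel of the half-space. So for $\zeta>0$ the quantity
\[
\frac1{2\pi}\int_{\R^2}e^{i\zeta y_2}I_T(-e_1,y,e_1)\,dy=\int_{\R^3_+}M(x)\,e^{i\zeta(x_2+ix_3)}\,dx
\]
is known. The right-hand side is an entire function of $\zeta$, so its Taylor coefficients at $0$ are known. Up to the factors $i^k/k!$, they are
\[
\int_{\R^3_+}M(x)(x_2+ix_3)^k\,dx=\int_0^\pi e^{ik\vartheta}\sin^2\vartheta\,d\vartheta\ \int_0^1\ell^{k+3}N_T(\ell)\,d\ell .
\]
For odd $k$ the angular integral equals $4i/(k(4-k^2))$, which is not zero. Thus $\int_0^1\ell^{2j}\,\ell^4N_T(\ell)\,d\ell$ is known for every integer $j\ge0$. Polynomials in $\ell^2$ are dense in $L^2(0,1)$, so $\ell^4N_T$ is recovered from its expansion in even Legendre polynomials. This gives $N_T$, and hence $S$.
\end{proof}

\subsection{Recovery of $B$}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
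The density is given by \eqref{rho}, and $S$ by Lemma~\ref{lem:mom}. From \eqref{abel} and Fubini's theorem,
\[
\int_0^a\frac{S(T,\lambda)}{\sqrt{a-\lambda}}\,d\lambda=\pi\int_0^a\tilde\beta_T(a')\,da' .
\]
Differentiate in $a$, put $a=\cot\alpha$, and use \eqref{beta} with $t=\cos\alpha$. This gives \eqref{formula}.

It remains to extract $B$. Fix $\alpha\in(0,\pi/2)$ and put
\[
f(s)=s^{-1}(s^2\cos^2\alpha-4)\,B(s,\cos2\alpha),\qquad f_0=\pi\int_0^\infty\mu(s)f(s)s^3\,ds .
\]
We have $\int_0^\infty\mu_T(s)s^3ds=1/\pi$ for every $T$. So the left-hand side of \eqref{formula} equals
\[
\frac1{2\pi T^2}\int_0^\infty e^{-s^2/2T}\big(f(s)-f_0\big)s^3\,ds .
\]
In the variable $s^2/2$, this integral is the Laplace transform at $1/T$ of a locally integrable function of polynomial growth. Its values for $T\in(1,1+\delta)$ therefore determine the continuous function $f-f_0$ on $(0,\infty)$.

The constant $f_0$ is found from $f(2/\cos\alpha)=0$. Thus $f$ is known, and so is $B(s,\cos2\alpha)$ for $s\ne2/\cos\alpha$. As $\alpha$ varies, $\cos2\alpha$ covers $(-1,1)$. By continuity, $B$ is known on all of $(0,\infty)\times[-1,1]$.
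\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\delta$ so that the results above apply to both vessels. The two vessels have the same boundary and the same inner normal near the center of $U$. For small $\eps$, the left-hand sides of \eqref{rho} and \eqref{limit} involve only temperatures allowed in the hypothesis and heat fluxes on $\Sigma$. They therefore coincide for $j=1$ and $j=2$. Theorem~\ref{thm:rec} recovers the density and the kernel from these limits alone, so $\rho_1=\rho_2$ and $B_1=B_2$.
\end{proof}

\end{document}
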